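\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\la}[1]{\langle#1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fN}{\mathfrak N}

\begin{document}
\title[Quasineutral threshold of VPB]{Quasineutral stability threshold of the Vlasov-Poisson-Boltzmann system}
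\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the stability threshold of the two-species Vlasov-Poisson-Boltzmann system near a Maxwellian $\mu$ when the Debye length $\ep$ tends to zero and the mean free path is fixed. Consider a neutral solution, that is, a solution of the Boltzmann equation, whose initial distance to $\mu$ is at most $\ep^\sigma\mu^\theta$ with $1/2<\theta<1$. If $\sigma>1-\theta$, it is nonlinearly stable under polynomially small Sobolev perturbations, and the disparity between the species and the electric field decay exponentially, uniformly in $\ep$. If $\sigma<1-\theta$, perturbations smaller than every power of $\ep$ can grow to a fixed power of $\ep$ in a time that tends to zero. In particular, the Maxwellian is not stable in high Sobolev norms uniformly in $\ep$. The proof combines the damping of the charge in the two-species system with an estimate of the electric field in a negative space-time norm.
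\end{abstract}
\maketitle

\section{Introduction}
A dilute plasma made of two species with opposite charges and equal masses is governed by the Vlasov-Poisson-Boltzmann system
\begin{equation}\label{VPB0}
\begin{split}
&\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),\\
&E=\nabla_x\Phi,\qquad \ep^2\Delta_x\Phi=\int_{\mathbb R^3}(F_+-F_-)\,dv.
\end{split}
\end{equation}
Here $F_\pm(t,x,v)\ge0$, $x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ and $v\in\mathbb R^3$. The parameter $\ep$ is the ratio of the Debye length to the mean free path, and the \emph{quasineutral regime} is $\ep\to0$. The collisions are those of hard spheres:
\[
Q(h_1,h_2)=Q^+-Q^-=\int_{\mathbb R^3}\int_{\mathbb S^2}|(u-v)\cdot\omega|\{h_1(v')h_2(u')-h_1(v)h_2(u)\}\,d\omega\,du,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. We write $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$.

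Following Wang \cite{W}, we use the total density $F=F_++F_-$ and the disparity $G=F_+-F_-$. Put
\[
F=\mu+\sqrt\mu f,\qquad G=\sqrt\mu g,\qquad D=\nabla_v-\frac v2,\qquad \Gamma(h_1,h_2)=\frac1{\sqrt\mu}Q(\sqrt\mu h_1,\sqrt\mu h_2).
\]
Then \eqref{VPB0} becomes
\begin{equation}\label{VPB}
\begin{split}
&\partial_tf+v\cdot\nabla_xf+\cL_1f=\Gamma(f,f)-E\cdot Dg,\\
&\partial_tg+v\cdot\nabla_xg+\cL_2g=E\cdot v\sqrt\mu+\Gamma(g,f)-E\cdot Df,\\
&E=\nabla_x\Phi,\qquad \ep^2\dv E=\rho:=\int_{\mathbb R^3}g\sqrt\mu\,dv,
\end{split}
\end{equation}
where $\cL_1h=-\Gamma(h,\sqrt\mu)-\Gamma(\sqrt\mu,h)$ and $\cL_2h=-\Gamma(h,\sqrt\mu)$. The null space of $\cL_1$ is spanned by $\sqrt\mu,v\sqrt\mu,|v|^2\sqrt\mu$, and that of $\cL_2$ by $\sqrt\mu$ alone. We denote the $L^2_v$ projections onto them by ${\bf P_1}$ and ${\bf P_2}$.

Every solution of the Boltzmann equation
\begin{equation}\label{B}
\partial_t\bar F+v\cdot\nabla_x\bar F=Q(\bar F,\bar F),\qquad \bar F=\mu+H=\mu+\sqrt\mu\bar f,
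\end{equation}
gives a \emph{neutral solution} $[F,G]=[\bar F,0]$ for every $\ep$. We ask which neutral solutions are stable uniformly as $\ep\to0$, and we write $r=f-\bar f$. We call the data \emph{admissible} if $\bar F_0\ge0$, $F_0\ge|G_0|$, and the conserved quantities are those of the equilibrium:
\begin{equation}\label{adm}
\begin{split}
&\iint(1,v,|v|^2)H_0=0,\qquad \iint G_0=0,\qquad \iint(1,v)(F_0-\mu)=0,\\
&\iint|v|^2(F_0-\mu)+\ep^2\int|E_0|^2=0.
\end{split}
\end{equation}

\smallskip
\noindent{\bf Notation.} The product and norm of $L^2_v$ are $\la{\cdot,\cdot}$ and $|\cdot|_2$. Those of $L^2_{x,v}$ and of $L^2_x$ are $(\cdot,\cdot)$ and $\norm\cdot$. For a single argument, $\la y=(1+|y|^2)^{1/2}$. The collision frequency $\nu$ is defined by $Q^-(h,\mu)=\nu h$. It satisfies $\nu\sim\la v$, and its derivatives are bounded. We set $\norm h_\nu=\|\nu^{1/2}h\|$ and
\[
\norm h_n^2=\sum_{|\alpha|+|\beta|\le n}\|\partial_x^\alpha D^\beta h\|^2,\qquad
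[H]_{\theta,n}=\max_{|\alpha|+|\beta|\le n}\ \sup_{x,v}\ \mu^{-\theta}|\partial_x^\alpha\partial_v^\beta H|.
\]
The norm $\norm h_{n,\nu}$ is defined like $\norm h_n$, with $\norm\cdot_\nu$ in place of $\norm\cdot$. Note that $D^\beta h=\mu^{-1/2}\partial_v^\beta(\sqrt\mu h)$ and $|Dh|_2^2=|\nabla_vh|_2^2+\frac14|vh|_2^2+\frac32|h|_2^2$. We write $a\lesssim b$ for $a\le Cb$. The constants $C,c$ never depend on $\ep$ or on the solution.

\smallskip

For fixed $\ep$, global solutions near Maxwellians go back to Guo \cite{G02,G03}; see \cite{S} for the whole space. Wang \cite{W} found that, for two species, $g$ and $E$ decay exponentially even in $\mathbb R^3$, whereas for one species the field decays only algebraically \cite{DS}. The reason is that the equation for $g$ is linear and homogeneous in $[g,E]$, and that $\cL_2$ damps the current. Finer asymptotics are given in \cite{LYZ,X}. In these works the Debye length is fixed. When the argument of \cite{W} is applied to \eqref{VPB}, the energy controls only $\ep E$, so that the term $E\cdot Df$ forces $f$ to be of size $O(\ep)$.

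The quasineutral limit has mostly been studied without collisions. It holds for analytic data \cite{Gr}, for nearly monokinetic data \cite{Br}, and for exponentially small rough perturbations of analytic data \cite{HI,I}. Han-Kwan and Hauray \cite{HH} proved that it holds near certain stable homogeneous equilibria. They also proved that it fails, under perturbations of size $\ep^N$, near profiles that are unstable in the sense of Penrose \cite{P}. Han-Kwan and Rousset \cite{HR} justified the limit for Penrose stable Sobolev data when the force is screened. They left aside the unscreened case, in which the instabilities interact with plasma oscillations of frequency $1/\ep$. With collisions, \cite{DYY} treats a screened force when the mean free path also vanishes. Stability thresholds in terms of the collision frequency are studied in \cite{CLN,ZZ} on a torus whose size is comparable to the Debye length, where there are no long, weakly damped plasma waves. We know of no earlier result for \eqref{VPB0} as $\ep\to0$ with the mean free path fixed. The purpose of this paper is to decide whether the exponential damping of \cite{W} survives in this limit.

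We define the energy of the charged part of the solution by
\[
\cE(t)=\norm{g(t)}^2+\ep^2\norm{E(t)}^2.
\]
Our first result gives stability below the threshold.

\begin{theorem}\label{th1}
Let $1/2<\theta<1$ and $\sigma>1-\theta$. There exist $\ep_0,\lambda_0,C>0$ with the following property. If $0<\ep\le\ep_0$ and the admissible data satisfy
\begin{equation}\label{data}
[H_0]_{\theta,16}\le\ep^\sigma,\qquad d_0:=\norm{[r_0,g_0]}_4+\ep\norm{E_0}\le\ep^{12},
\end{equation}
then \eqref{B} and \eqref{VPB} have unique global solutions, and for all $t\ge0$,
\begin{equation}\label{decay}
\cE(t)\le Ce^{-2\lambda_0t}\cE(0),\qquad \norm{[r,g](t)}_4\le C\ep^{-8}d_0e^{-\lambda_0t}.
\end{equation}
\end{theorem}

\begin{Remark}
The neutral solution depends on $t$ and $x$, and it has no symmetry or monotonicity. Since $\theta$ may be taken close to $1$, the theorem applies to admissible local Maxwellians $\bar F_0$ of amplitude $\ep^\sigma$ for every $\sigma>0$. No preparation of the current is required, so plasma oscillations are allowed.
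\end{Remark}

Our second result shows that the exponent $1-\theta$ is sharp.

\begin{theorem}\label{th2}
Let $1/2<\theta<1$, $0<\sigma<1-\theta$, $0<\kappa<1-\sigma/(1-\theta)$ and $n\ge16$. For every sufficiently small $\ep$ there are smooth admissible data with
\[
[H_0]_{\theta,n}\le\ep^\sigma,\qquad \norm{[r_0,g_0]}_n+\ep\norm{E_0}\le\exp(-\ep^{-\kappa/4}),
\]
and a time $t_*\le\ep^{\kappa/2}$, such that the solution of \eqref{VPB} exists on $[0,t_*]$ and
\begin{equation}\label{escape}
\cE(t_*)^{1/2}=\ep^{12},\qquad \norm{\partial_{x_1}^{13}g(t_*)}\ge\ep^{-1/2}.
\end{equation}
\end{theorem}

\begin{Remark}
These data satisfy $\norm{[f_0,g_0]}_n\to0$. Hence the Maxwellian is not stable in $H^s$, $s\ge13$, uniformly in $\ep$. We do not claim that the power $12$ in \eqref{data} is optimal, but by Theorem \ref{th2} no other power would move the threshold. We do not treat the endpoint $\sigma=1-\theta$, the range $\theta\le1/2$, or limit states with $G\ne0$.
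\end{Remark}

The method can be illustrated by the oscillator
\[
\ep^2\partial_tE=-j,\qquad \partial_tj=(1+n)E-j,
\]
where the constant $n$ stands for a perturbation of the density. The derivative of $j^2+\ep^2E^2$ contains the term $2nEj$, whose relative size is $|n|/\ep$. But this term only shifts the frequency, and $j^2+(1+n)\ep^2E^2$ decreases. In \eqref{VPB} the term $E\cdot D\bar f$ also has a resonant part. Heuristically, a wave with phase velocity $c$ grows at a rate equal to $\ep^{-1}$ times the slope of $\bar F$ at $c$. A perturbation $\delta\mu^\theta$ can reverse this slope only where $\mu^{1-\theta}\le\delta$, and there its size is $\delta^{1/(1-\theta)}$. The growth balances the collisions when $\delta=\ep^{1-\theta}$.

To prove Theorem \ref{th1} we remove $E\cdot D\bar f$ by a corrector. Since $E$ is a gradient, the nonresonant part of the work done on the corrector cancels, up to an error controlled by the $H^{-1}_{t,x}$ norm of $E$. We bound this norm, and a slightly stronger one, uniformly in $\ep$. Interpolation with the $L^2$ bound for $\ep E$, which comes from the interactive functional of \cite{W}, then controls the resonant part. We also use velocity averaging \cite{GLPS} and, as in \cite{HR}, the fact that the response of a velocity moment to the field gains a full derivative. For Theorem \ref{th2} we use the bump-on-tail instability \cite{P}, as in \cite{HH}. The new difficulty is that the bump vanishes as $\ep\to0$ and is deformed by the collisions.

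Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s2} and \ref{s3}. The analytic tools are collected in the Appendix.

\section{Energy estimates and proof of Theorem \ref{th1}}\label{s2}

\subsection{Basic energy estimates}
We begin with the neutral solution.

\begin{lemma}\label{neutral}
Let $0<\theta<1$ and $n\ge4$.

{\rm(i)} There is $t_0>0$ such that, if $[H_0]_{\theta,n}$ is small, then \eqref{B} has a unique solution on $[0,t_0]$ with $[H(t)]_{\theta,n}\lesssim[H_0]_{\theta,n}$.

{\rm(ii)} If $\theta>1/2$, $\bar F_0$ is admissible and $[H_0]_{\theta,n+4}$ is small, then the solution is global and $[H(t)]_{\theta,n}\lesssim[H_0]_{\theta,n+4}$.

In both cases $[\partial_t^lH]_{\theta',n-l}\lesssim[H]_{\theta,n}$ for $l\le n$ and $0<\theta'<\theta$.
\end{lemma}

\begin{proof}
We have $(\partial_t+v\cdot\nabla_x+\nu)H=Q^+(H,\mu)+Q(\mu,H)+Q(H,H)$. Apply $\partial=\partial_x^\alpha\partial_v^\beta$ with $|\alpha|+|\beta|\le n$. Since $Q^\pm$ obey the Leibniz rule, \eqref{gain} gives
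\[
|(\partial_t+v\cdot\nabla_x+\nu)\partial H|\lesssim\mu^\theta\left([H]_{\theta,n}+\nu[H]_{\theta,n}^2\right).
\]
Let $M_t=\sup_{s\le t}[H(s)]_{\theta,n}$. Integration along characteristics yields
\begin{equation}\label{maxp}
\mu^{-\theta}|\partial H(t,x,v)|\le[H_0]_{\theta,n}+C\min\{t,\nu(v)^{-1}\}M_t+CM_t^2.
\end{equation}
The same bound for differences shows that the Duhamel map is a contraction for small $t$. This proves (i).

For (ii), fix $v_*$ so that $C/\nu\le1/2$ when $|v|\ge v_*$. For $|v|\le v_*$, Lemma \ref{cited}(a) and Sobolev's inequality bound the left side of \eqref{maxp} by $C\norm{\bar f_0}_{H^{n+4}}\lesssim[H_0]_{\theta,n+4}$. Thus $M_t\le C[H_0]_{\theta,n+4}+M_t/2+CM_t^2$. By (i) this bound propagates in steps of length $t_0$. Finally, by the equation, each $\partial_t$ costs one derivative and one factor $\la v$, and this factor is absorbed by lowering $\theta$.
\end{proof}

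Put $\psi=D\bar f=\mu^{-1/2}\nabla_vH$. Subtracting \eqref{B} from \eqref{VPB}, we get
\begin{equation}\label{rg}
\begin{split}
&\partial_tr+v\cdot\nabla_xr+\cL_1r=\fN_1,\qquad \fN_1:=\Gamma(\bar f,r)+\Gamma(r,f)-E\cdot Dg,\\
&\partial_tg+v\cdot\nabla_xg+\cL_2g=E\cdot v\sqrt\mu-E\cdot\psi+\fN_2,\qquad \fN_2:=\Gamma(g,f)-E\cdot Dr.
\end{split}
\end{equation}
The moments $j=\la{g,v\sqrt\mu}$ and $\Pi=\la{\{{\bf I-P_2}\}g,v\otimes v\sqrt\mu}$ depend only on $\{{\bf I-P_2}\}g$. If $\mathbb Q$ is the projection onto gradients, then
\begin{equation}\label{mom}
\begin{split}
&\partial_t\rho+\dv j=0,\qquad \ep^2\partial_tE=-\mathbb Qj,\\
&\partial_tj+\nabla_x\rho+\dv\Pi=\Big(1+\int H\,dv\Big)E+\la{\fN_2-\cL_2g,v\sqrt\mu}.
\end{split}
\end{equation}

The next lemma reduces all higher norms to $\norm g$, at the price of a power of $\ep$.

\begin{lemma}\label{high}
Let the data be admissible, and let $\delta$ and $\ep$ be small. Suppose that $\norm{\bar f}_{5,\nu}\le\delta$ and $\norm{[r,g]}_4\le\ep^3$ on a time interval. Then there is a functional $\cE_4\sim\norm{[r,g]}_4^2$ such that, on this interval,
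\begin{equation}\label{E4}
\frac d{dt}\cE_4+c\,\cE_4\le C\ep^{-16}\norm g^2.
\end{equation}
Moreover, for $s=0,1/2$,
\begin{equation}\label{N2}
\norm{\nu^{-s}\fN_2}\lesssim(\delta+\ep)\left(\norm{\nu^{1-s}g}+\ep\norm E\right).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Gam}, the bound $|\nu h|_2\lesssim|Dh|_2$ and the embedding $H^2_x\subset L^\infty_x$, we have $\|\nu^{-s}\Gamma(g,f)\|\lesssim\norm f_3\|\nu^{1-s}g\|$ and $\norm{E\cdot Dr}\lesssim\norm r_3\norm E$. This gives \eqref{N2}.

Let $\cD=\norm{[r,g]}_{4,\nu}^2$, and let $\cD_{<b}$ be the part of $\cD$ with fewer than $b$ factors $D$. The Poisson equation gives $\norm E_{H^5}\lesssim\ep^{-2}\norm g_4\le\ep$. Apply $\partial_x^\alpha D^\beta$, $|\alpha|+|\beta|\le4$, to \eqref{rg}, and test with $h_1=\partial_x^\alpha D^\beta r$ and $h_2=\partial_x^\alpha D^\beta g$. There are four kinds of terms.

The operator $D$ obeys the Leibniz rule on $\Gamma$, and in each product one factor carries at most two derivatives. So, by \eqref{Gam}, the $\Gamma$ terms contribute $O((\delta+\ep)\cD)$.

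The only terms with five derivatives of $[r,g]$ combine into
\[
-(E\cdot Dh_2,h_1)-(E\cdot Dh_1,h_2)=(E\cdot v\,h_1,h_2)=O(\ep\cD).
\]
The other terms coming from $E\cdot Dg$ and $E\cdot Dr$ are also $O(\ep\cD)$.

The term $E\cdot(v\sqrt\mu-\psi)$ contributes $O(\norm E_{H^4}\cD^{1/2})$.

The commutators of $D^\beta$ with $v\cdot\nabla_x$ and with $\cL_i$ contain fewer than $|\beta|$ factors $D$ acting on $[r,g]$.

Using \eqref{coer}, we conclude that
\begin{equation}\label{basic}
\begin{split}
&\frac12\frac d{dt}\norm{[h_1,h_2]}^2+\sigma_0\sum_{i=1,2}\norm{\{{\bf I-P_i}\}h_i}_\nu^2\\
&\quad\lesssim\cD_{<|\beta|}^{1/2}\norm{[h_1,h_2]}_\nu+\norm E_{H^4}\cD^{1/2}+(\delta+\ep)\cD.
\end{split}
\end{equation}

It remains to recover ${\bf P_i}h_i$. For $\beta\ne0$, integration by parts in $v$ gives $\norm{{\bf P_i}h_i}^2\lesssim\cD_{<1}$. For $\beta=0$, apply Lemma \ref{cited}(b) to $\partial_x^\alpha r$, and test $\partial_x^\alpha$ of the last equation in \eqref{mom} with $\nabla_x\partial_x^\alpha\rho$, for $|\alpha|\le3$. This produces a functional $\mathcal G$ with $|\mathcal G|\lesssim\norm{[r,g]}_4^2$ and
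\[
\frac{d\mathcal G}{dt}+c\norm{\nabla_x[{\bf P_1}r,{\bf P_2}g]}_{H^3_xL^2_v}^2\lesssim\norm{[\{{\bf I-P_1}\}r,\{{\bf I-P_2}\}g]}_{H^4_xL^2_v}^2+\norm E_{H^3}^2+(\delta+\ep)\cD.
\]
The identities \eqref{adm} are conserved. Hence ${\bf P_2}g$ has mean zero in $x$, and the mean of ${\bf P_1}r$ is $O(\ep^2\norm E^2)$. So Poincar\'e's inequality controls $[{\bf P_1}r,{\bf P_2}g]$ as well.

Add a small multiple of the last inequality to \eqref{basic} with $\beta=0$. Then add \eqref{basic} for $|\beta|=1,\dots,4$ with successively smaller weights. This defines $\cE_4$ and gives $\frac d{dt}\cE_4+c\cD\lesssim\norm E_{H^4}^2$. Since
\[
\norm E_{H^4}^2\lesssim\ep^{-4}\norm\rho_{H^3}^2\lesssim\ep^{-4}\cD^{3/4}\norm g^{1/2},
\]
Young's inequality yields \eqref{E4}.
\end{proof}

For fixed $\ep$, unique local solutions are given by the standard iteration of \cite{G02,G03}, with the estimates leading to \eqref{basic} as the energy inequality. They continue as long as $\norm{[f,g]}_4+\norm E_{H^5}$ stays small. We therefore only prove a priori estimates.

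\subsection{Negative Sobolev estimates}\label{s22}
In this subsection we study the equation for $g$ on a time interval, which we translate to $I=[0,T]$. We extend $g$ and $E$ by zero outside $I$. The norm and product of $L^2$ in all variables, with $t\in\mathbb R$, are $\tn\cdot$ and $(\!(\cdot,\cdot)\!)$. A hat denotes the unitary Fourier transform in $(t,x)$, with dual variable $\zeta=(\tau,\xi)\in\mathbb R\times\mathbb Z^3$. Integrals in $\zeta$ or $\eta$ include the sum over $\mathbb Z^3$.

We make two assumptions, with a small constant $\delta$. The first is that on $I$ we have $H=\int e^{i\eta\cdot(t,x)}H_\eta(v)\,d\eta$, where
\begin{equation}\label{H1}
\max_{|\beta|\le4}|\partial_v^\beta H_\eta|\le a(\eta)\la v^{-5}(\mu+\sqrt{\ep\mu}),\qquad \int\la\eta^3a(\eta)\,d\eta\le\delta.
\end{equation}
The second is that
\begin{equation}\label{H2}
\|\nu^{-1/2}\fN_2\|\le\delta\left(\norm g_\nu+\ep\norm E\right)\quad\text{on }I.
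\end{equation}
No constant in this subsection depends on $T$.

Let $\cR=(\partial_t+v\cdot\nabla_x+1)^{-1}$. Its symbol $R(\zeta,v)=(1+i(\tau+v\cdot\xi))^{-1}$ satisfies
\begin{equation}\label{R}
\re R=|R|^2,\qquad |R(\zeta+\eta,v)|\lesssim\la\eta\la v\,|R(\zeta,v)|.
\end{equation}
We measure the field in the norm
\[
\norm E_X^2=\int\Omega(\zeta)|\hat E|^2\,d\zeta,\qquad \Omega(\zeta)=\int\nu^{-1}\mu|R(\zeta,v)|^2\,dv.
\]
Restricting to $|v|\le1$ for the lower bound, and using Lemma \ref{avg} for the upper bound, we find
\begin{equation}\label{Om}
\la\zeta^{-2}\lesssim\Omega(\zeta)\lesssim\la\zeta^{-1}.
\end{equation}
So this norm lies between those of $H^{-1}_{t,x}$ and $H^{-1/2}_{t,x}$. We set
\[
\cA=E\cdot v\sqrt\mu,\qquad\cB=E\cdot\psi,\qquad
\cY^2=\tn{\nu^{1/2}g}^2+\ep^2\tn E^2+\norm E_X^2+\cE(0)+\cE(T).
\]
The corrector is $\cR\cB$.

\begin{lemma}\label{corr}
We have $\tn{\nu^{1/2}\cR\cB}\lesssim\delta\cY$.
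\end{lemma}

\begin{proof}
Let $\psi_\eta=\mu^{-1/2}\nabla_vH_\eta$, so that $|\psi_\eta|\lesssim a(\eta)\la v^{-5}(\sqrt\mu+\sqrt\ep)$. By \eqref{R} and Lemma \ref{avg},
\begin{align*}
\tn{\nu^{1/2}\cR(e^{i\eta\cdot(t,x)}E\cdot\psi_\eta)}^2
&\lesssim\la\eta^2a(\eta)^2\iint\la v^{-7}(\mu+\ep)|R|^2|\hat E|^2\,dv\,d\zeta\\
&\lesssim\la\eta^2a(\eta)^2\int\left(\Omega+\ep\la\zeta^{-1}\right)|\hat E|^2\,d\zeta.
\end{align*}
We now interpolate: $\ep\la\zeta^{-1}\le\la\zeta^{-2}+\ep^2\lesssim\Omega+\ep^2$. Minkowski's inequality in $\eta$ concludes the proof.
\end{proof}

The next lemma is the cancellation of the nonresonant part. Each of the two terms alone would cost the $H^{-1/2}_{t,x}$ norm of $E$.

\begin{lemma}\label{sym}
We have $|(\!(\cR\cB,\cA)\!)-(\!(\cR\cA,\cB)\!)|\lesssim\delta\norm E_X^2$.
\end{lemma}

\begin{proof}
Write $\zeta'=\zeta+\eta=(\tau',\xi')$. By Plancherel's theorem the difference equals
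\[
\sum_{p,q}\iint(k^1_{pq}+k^2_{pq})\,\overline{\hat E_p(\zeta')}\,\hat E_q(\zeta)\,d\zeta\,d\eta,
\]
where
\[
k^1_{pq}=\int\{R(\zeta',v)-R(\zeta,v)\}v_p\partial_{v_q}H_\eta\,dv,\qquad
k^2_{pq}=\int R(\zeta,v)(v_p\partial_{v_q}-v_q\partial_{v_p})H_\eta\,dv.
\]
We have $R(\zeta',v)-R(\zeta,v)=-i\,\eta\cdot(1,v)\int_0^1R(\zeta+s\eta,v)^2\,ds$. Hence Lemma \ref{avg} gives
\[
|k^1|\lesssim a(\eta)|\eta|\sup_{0\le s\le1}\la{\zeta+s\eta}^{-2}\lesssim a(\eta)\la\eta^3\la\zeta^{-1}\la{\zeta'}^{-1}.
\]
Integrating by parts in $k^2$, we get $k^2_{pq}=i(b_p\xi_q-b_q\xi_p)$, where
\[
b=\int R(\zeta,v)^2\,vH_\eta\,dv,\qquad |b|\lesssim a(\eta)\la\zeta^{-2}.
\]
Therefore
\[
\sum_{p,q}k^2_{pq}\overline{\hat E_p(\zeta')}\hat E_q(\zeta)=i(b\times\xi)\cdot\big(\overline{\hat E(\zeta')}\times\hat E(\zeta)\big).
\]
Since $E$ is a gradient, $\hat E(\zeta)$ is parallel to $\xi$ and vanishes for $\xi=0$. Moreover $|\xi'\times\xi|\le|\xi'||\eta|$. So the last expression is at most $|b||\eta||\hat E(\zeta')||\hat E(\zeta)|$ in modulus, and $k^2$ contributes no more than $k^1$. The lemma follows from the Cauchy-Schwarz inequality in $\zeta$, \eqref{H1} and \eqref{Om}.
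\end{proof}

We now bound the field without losing a power of $\ep$.

\begin{lemma}\label{field}
We have
\[
\tn{\nu^{-1/2}\cR\cA}+\norm E_X\lesssim\mathcal N:=\tn{\nu^{1/2}g}+\cE(0)^{1/2}+\cE(T)^{1/2}+\delta\cY.
\]
\end{lemma}

\begin{proof}
Let $\Sigma=(g-\cL_2g+\fN_2){\bf 1}_I$. By \eqref{Gam} and \eqref{H2}, $\tn{\nu^{-1/2}\Sigma}\lesssim\mathcal N$. For all $t\in\mathbb R$ we have
\begin{equation}\label{duh}
g=\cR\cA-\cR\cB+\cR\Sigma+g^\flat,
\end{equation}
where
\[
g^\flat={\bf 1}_{t>0}e^{-t}g(0,x-tv,v)-{\bf 1}_{t>T}e^{T-t}g(T,x-(t-T)v,v).
\]
Since $|R|\le1$, Lemma \ref{corr} gives $\tn{\nu^{-1/2}\cR\cA}\lesssim\mathcal N$. With $e=\xi/|\xi|$, this reads
\begin{equation}\label{RA}
\int\Omega_1|\hat E|^2\,d\zeta\lesssim\mathcal N^2,\qquad \Omega_1=\int\nu^{-1}\mu\,(v\cdot e)^2|R|^2\,dv\gtrsim\la\zeta^{-2}.
\end{equation}

Let $\mathcal O=\{\la\tau<c_0|\xi|\}$, with $c_0$ small. Outside $\mathcal O$ we have $|R|\lesssim\la\zeta^{-1}$ whenever $|v\cdot e|\le c_0/4$. Hence $\Omega\lesssim\Omega_1+\la\zeta^{-2}\lesssim\Omega_1$ there, and \eqref{RA} suffices.

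In $\mathcal O$ we use the Poisson equation $\hat\rho=-\ep^2|\xi|^2\hat\Phi$. Take the density moment of \eqref{duh} and use $iv\cdot\xi R=1-(1+i\tau)R$. This gives
\[
\Big(1+\ep^2|\xi|^2-(1+i\tau)\int R\mu\,dv\Big)\hat\Phi=\la{\widehat{\cR\cB}-R\hat\Sigma-\widehat{g^\flat},\sqrt\mu}.
\]
By Lemma \ref{avg} we can fix $c_0$ so that the factor on the left has modulus at least $1/2$ in $\mathcal O$. By \eqref{Om}, $\Omega|\hat E|^2\lesssim|\xi||\hat\Phi|^2$. It thus remains to bound the three moments on the right, multiplied by $|\xi|^{1/2}$, in $L^2(\mathcal O)$.

For the moment of $R\hat\Sigma$, Lemma \ref{avg} gives
\[
|\xi|\,|\la{R\hat\Sigma,\sqrt\mu}|^2\lesssim|\xi|\int\la v\mu|R|^2\,dv\ |\nu^{-1/2}\hat\Sigma|_2^2\lesssim|\nu^{-1/2}\hat\Sigma|_2^2.
\]
For the moment of $g^\flat$, Plancherel's theorem in $t$ and \eqref{kato} give the bound $C(\norm{g(0)}+\norm{g(T)})$.

For the moment of $\cR\cB$, Lemma \ref{avg} gives
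\[
|\xi|^{1/2}|\la{\widehat{\cR\cB}(\zeta),\sqrt\mu}|\lesssim\la\zeta^{-1/2}\int a(\eta)|\hat E(\zeta-\eta)|\,d\eta.
\]
If $\zeta\in\mathcal O$, the slab $\{|\tau+v\cdot\xi|\le1\}$ meets the ball $\{|v|\le2\}$ in a set of measure at least $c/|\xi|$. So, by \eqref{R},
\[
\la\zeta^{-1}\lesssim\int_{|v|\le2}|R(\zeta,v)|^2\,dv\lesssim\la\eta^2\Omega(\zeta-\eta).
\]
This moment therefore contributes at most $C\delta\norm E_X\lesssim\mathcal N$.
\end{proof}

\begin{lemma}\label{main}
There are $\delta_1>0$ and $C_1\ge1$ such that, if \eqref{H1} and \eqref{H2} hold with $\delta\le\delta_1$, then
\begin{equation}\label{mainest}
\cE(T)+\int_0^T\cE(t)\,dt\le C_1\cE(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\cR\cB$ and $h=g+w$. Then $w(0)=0$, and on $I$,
\[
\partial_th+v\cdot\nabla_xh+\cL_2g=\cA+\fN_2-w.
\]
Test this with $h$. By \eqref{mom}, $(\cA,g)=(E,j)=-\frac{\ep^2}2\frac d{dt}\norm E^2$. By Lemma \ref{corr}, \eqref{Gam} and \eqref{H2}, the time integrals of $(\cL_2g,w)$ and $(\fN_2-w,h)$ are $O(\delta\cY^2)$. Since $\cB=0$ for $t>T$, we also have $\norm{w(T)}^2=2\int_T^\infty\norm w^2dt\lesssim\delta^2\cY^2$. Hence
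\[
\cE(T)+\tn{\nu^{1/2}\{{\bf I-P_2}\}g}^2\lesssim\cE(0)+|(\!(\cR\cB,\cA)\!)|+\delta\cY^2.
\]
By \eqref{R}, $\cR+\cR^*=2\cR^*\cR$, and so
\[
(\!(\cR\cB,\cA)\!)=(\!(\cR\cB,\cR\cA)\!)+\tfrac12\left\{(\!(\cR\cB,\cA)\!)-(\!(\cR\cA,\cB)\!)\right\}.
\]
This is $O(\delta\cY^2)$ by Lemmas \ref{corr}--\ref{field}. We obtain
\begin{equation}\label{micro}
\cE(T)+\tn{\nu^{1/2}\{{\bf I-P_2}\}g}^2\lesssim\cE(0)+\delta\cY^2.
\end{equation}

Next we use the interactive functional of \cite{W}, rescaled in $\ep$. Testing the last equation in \eqref{mom} with $\ep^2E$ gives
\begin{align*}
&\norm\rho^2+\ep^2\Big(\Big(1+\int H\,dv\Big)E,E\Big)\\
&\quad=\frac d{dt}(j,\ep^2E)+\norm{\mathbb Qj}^2-(\Pi,\ep^2\nabla_xE)-(\la{\fN_2-\cL_2g,v\sqrt\mu},\ep^2E).
\end{align*}
Here $\ep^2\norm{\nabla_xE}=\norm\rho$, $|(j,\ep^2E)|\lesssim\cE$ and $|\int H\,dv|\lesssim\delta$. Also $\cL_2g=\cL_2\{{\bf I-P_2}\}g$. Integrating over $I$ and using \eqref{micro}, we get
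\[
\tn\rho^2+\ep^2\tn E^2\lesssim\cE(0)+\delta\cY^2.
\]
Together with \eqref{micro} and Lemma \ref{field}, this gives $\cY^2\lesssim\cE(0)+\delta\cY^2$. Since $\cY$ is finite, \eqref{mainest} follows for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Choose $\max\{1/2,1-\sigma\}<\theta''<\theta'<\theta$. By Lemma \ref{neutral} the neutral solution is global, $\norm{\bar f}_{5,\nu}\lesssim\ep^\sigma$, and
\[
|\partial_{t,x}^\gamma\partial_v^\beta H|\lesssim\ep^\sigma\mu^{\theta'}\lesssim\ep^\sigma\la v^{-5}\mu^{\theta''}\qquad\text{for }|\gamma|\le8,\ |\beta|\le4.
\]
Young's inequality gives
\[
\ep^{1-\theta''}\mu^{\theta''}=\mu^{2\theta''-1}(\sqrt{\ep\mu})^{2-2\theta''}\le\mu+\sqrt{\ep\mu}.
\]
Let $T_0=2C_1^2$, and let $I\subset[0,\infty)$ be an interval of length at most $T_0$. Extend $H$ to negative times by a higher order reflection, and multiply it by a cutoff in $t$ equal to $1$ on $I$. Then the first bound in \eqref{H1} holds on $I$ with $a(\eta)=C\ep^{\sigma-1+\theta''}\la\eta^{-8}$, uniformly in $I$. Since $\sigma-1+\theta''>0$, \eqref{H1} holds with $\delta=\delta_1$ when $\ep$ is small.

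Let $[0,T^*)$ be the maximal interval on which the solution exists and $\norm{[r,g]}_4<\ep^3$. On this interval \eqref{N2} implies \eqref{H2} with $\delta=\delta_1$, for small $\ep$. So Lemma \ref{main} applies on every subinterval of length at most $T_0$. It gives $\cE(t)\le C_1\cE(s)$ for $0\le t-s\le T_0$, and then
\[
T_0\,\cE(s+T_0)\le C_1\int_s^{s+T_0}\cE\,dt\le C_1^2\,\cE(s).
\]
Thus $\cE(s+T_0)\le\cE(s)/2$, which proves the first estimate in \eqref{decay} on $[0,T^*)$. After decreasing $\lambda_0$ if necessary, \eqref{E4} and Gronwall's inequality give the second. In particular $\norm{[r,g]}_4\le C\ep^4\le\ep^3/2$. Hence $T^*=\infty$.\hfill$\Box$

\section{Time-weighted estimates and proof of Theorem \ref{th2}}\label{s3}

In this section $o(1)$ refers to $\ep\to0$. We write $a\lessapprox b$ if, for every $\gamma>0$, we have $a\le\ep^{-\gamma}b$ when $\ep$ is small enough. We set $M(s)=(2\pi)^{-1/2}e^{-s^2/2}$ and $v_\perp=(v_2,v_3)$, and $\cC$ denotes the Cauchy integral of Lemma \ref{cauchy}.

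\subsection{The unstable mode}
The solutions below depend on $x$ only through $x_1$, and we identify $E$ with its first component. For a Fourier mode $e^{i\xi x_1}$ with $\xi>0$, the collisionless equation linearized at $\mu$ is generated by
\[
A[h,\ep e]=\left[-i\xi v_1h+e\,v_1\sqrt\mu,\ -\ep^{-1}\la{h,v_1\sqrt\mu}\right].
\]
This operator is skew-adjoint on $L^2_v\times\mathbb C$. For $\re z>0$, put $R_z=(z+i\xi v_1)^{-1}$ and $p=iz/\xi$. Then
\begin{equation}\label{res}
(z-A)^{-1}[h,\ep e]=\left[R_z(h+e'v_1\sqrt\mu),\ \ep e'\right],\qquad
Z_\mu e'=e-\ep^{-2}\int R_zv_1\sqrt\mu\,h\,dv,
\end{equation}
where
\begin{equation}\label{Zmu}
Z_\mu(z)=z+\ep^{-2}\int R_zv_1^2\mu\,dv=-i\xi\left\{p+(\ep\xi)^{-2}\cC[s^2M](p)\right\}.
\end{equation}
Note that
\begin{equation}\label{W}
\re Z_\mu=W\re z,\qquad W:=1+\ep^{-2}|R_zv_1\sqrt\mu|_2^2\ge1.
\end{equation}

Let $L=\sqrt{2(1-\kappa)\log(1/\ep)}$, and let $k$ be the integer part of $1/(\ep L)$. By \eqref{asym}, the function $c+(\ep k)^{-2}\re\cC[s^2M](c)$ changes sign on $[L-1,L+1]$. Let $c_*$ be a zero in this interval, and put
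\[
z_*=-ikc_*,\qquad m=M(c_*)=\ep^{1-\kappa+o(1)},\qquad \ell=c_*^{-2}.
\]
Fix an odd function $\phi\in C_c^\infty(-1,1)$ with $\phi'(0)>0$ and $\int s\phi\,ds=0$. Fix also $\chi\in C_c^\infty(\{|v_\perp|<1\})$ with $\int\chi=1$. We define
\[
H_0(v)=m\,\phi\Big(\frac{v_1-c_*}\ell\Big)\chi(v_\perp).
\]
On its support $\mu\sim m$. After multiplying $\phi$ by a small constant, we therefore have $|H_0|\le\mu/2$. The moments of $\phi$ of order $0,1,2$ vanish, so $\bar F_0=\mu+H_0$ is admissible. For all fixed $\theta'\in(0,1)$ and $n'$,
\begin{equation}\label{bump}
[H_0]_{\theta',n'}\lessapprox m^{1-\theta'}.
\end{equation}
In particular $[H_0]_{\theta,n}\le\ep^\sigma$ for small $\ep$, because $(1-\kappa)(1-\theta)>\sigma$.

The bump changes $Z_\mu$ into $Z=Z_\mu+Z_b$. With $y=(p-c_*)/\ell$, and using $\int\phi'=0$, we compute
\begin{equation}\label{Zb}
Z_b(z):=-\ep^{-2}\int R_zv_1\partial_{v_1}H_0\,dv=\frac{imp}{\ep^2\xi\ell}\,\cC[\phi'](y).
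\end{equation}
We set
\begin{equation}\label{Lam}
\Lambda=\frac{\pi\phi'(0)\,mc_*}{2\ep^2k\ell}=\ep^{-\kappa+o(1)},\qquad\lambda=\frac\Lambda2.
\end{equation}

\begin{lemma}\label{disp}
Let $\ep$ be small. For $\xi=k$, the function $Z$ has a zero $z_0=z_*+\Lambda+o(\Lambda)$, and $|Z_\mu(z_0)|\lesssim\lambda$. For $\xi=k,3k,5k,\dots$ and $\re z=\lambda$, we have $|Z_\mu(z)|\lesssim|Z(z)|$.
\end{lemma}

\begin{proof}
Let $\xi=k$. By the choice of $c_*$, $Z_\mu(z_*)=\pi c_*^2m/(\ep^2k)=O(\Lambda/c_*)$. By \eqref{asym}, $Z_\mu'=2+o(1)$ for $|p-c_*|\le1$. So in this region
\begin{equation}\label{Zloc}
Z_\mu(z)=(2+o(1))(z-z_*)+o(\Lambda).
\end{equation}
Since $\phi'$ is even, $\cC[\phi'](0)=i\pi\phi'(0)$. Also $\Lambda/(k\ell)\to0$. Hence, for every fixed $Y$,
\begin{equation}\label{Zloc2}
Z(z)=2(z-z_*-\Lambda)+o(\Lambda)\qquad\text{if }|z-z_*|\le Y\Lambda,\ \re z>0.
\end{equation}
Rouch\'e's theorem gives $z_0$, and \eqref{Zloc} gives the bound on $Z_\mu(z_0)$.

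Now let $\re z=\lambda$ and $\xi\ge k$. Since $|\cC[\phi'](y)|\lesssim\la y^{-2}$ and $|p|\le c_*(1+|y|)$, we have $|Z_b|\lesssim\Lambda\la y^{-1}$. The desired bound holds whenever $|Z_\mu|\ge2|Z_b|$. As $|Z_\mu|\ge\lambda$, this covers $|y|\ge Y_1$ for a large constant $Y_1$.

If $|y|\le Y_1$, then $p=c_*+o(1)$. For $\xi\ge3k$, \eqref{Zmu} and \eqref{asym} give $|Z_\mu|\ge\xi c_*/2\gg\Lambda$. For $\xi=k$, \eqref{Zloc} gives $|Z_\mu|\ge2|Z_b|$ unless $|z-z_*|\le Y\Lambda$, for a large constant $Y$. In this last case \eqref{Zloc2} gives $\re Z=-\Lambda+o(\Lambda)$, while $|Z_\mu|\lesssim\Lambda$.
\end{proof}

\subsection{Time-weighted estimates}
Let $T=\ep^{\kappa/2}$. The neutral solution $H(t)$ with datum $H_0$ is independent of $x$. By \eqref{bump} and Lemma \ref{neutral}, for every fixed $\theta'\in(0,1)$,
\begin{equation}\label{Ht}
\sup_{t\le T}\left([H]_{\theta',2}+[\partial_tH]_{\theta',2}\right)\lessapprox m^{1-\theta'}.
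\end{equation}
From now on $\psi(t)=\mu^{-1/2}\partial_{v_1}H(t)$.

\begin{lemma}\label{resp}
Let $\Psi=\psi(0)$, or $\Psi=\partial_t\psi(s)$ with $s\le T$. Then, uniformly in $s$, in $\xi\ge k$ and in $\re z\ge\lambda$,
\[
\norm{(z-A)^{-1}[\Psi,0]}_{L^2_v\times\mathbb C}\lessapprox\ep.
\]
\end{lemma}

\begin{proof}
Use \eqref{Ht} with $\theta'>1/2$ arbitrarily close to $1/2$, and with $\theta'$ arbitrarily close to $0$. This gives, respectively,
\[
\sup_{v_1}\int|\Psi|^2\,dv_\perp\lessapprox m,\qquad \Big\|\int v_1\sqrt\mu\,\Psi\,dv_\perp\Big\|_{H^1(\mathbb R)}\lessapprox m.
\]
By \eqref{Lam}, $m/(\ep^2k)\lessapprox\lambda$. Hence $|R_z\Psi|_2^2\lessapprox m/(k\lambda)\lessapprox\ep^2$. By Lemma \ref{cauchy}, the number $e'$ in \eqref{res} satisfies $|Z_\mu e'|\lessapprox m/(\ep^2k)\lessapprox\lambda$. So $|e'|\lessapprox1/W$ by \eqref{W}. The norm to be estimated is at most $|R_z\Psi|_2+\ep|e'|W^{1/2}\lessapprox\ep$.
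\end{proof}

We now choose the perturbation:
\[
E_0=\alpha\cos(kx_1),\qquad g_0=\ep^2\partial_{x_1}E_0\,\sqrt\mu.
\]
The constant $\alpha>0$ is fixed by $\cE(0)^{1/2}=\exp(-\ep^{-\kappa/3})$. Note that $\cE(0)\sim\ep^2\norm{E_0}^2$, because $\ep k\le1$. We take for $r_0$ a multiple of a fixed function of $v$, smooth and compactly supported, with zero mass and momentum and nonzero energy. The multiple is $O(\ep^2\norm{E_0}^2)$ and is chosen so that \eqref{adm} holds. For small $\ep$ these data are admissible and satisfy the bounds of Theorem \ref{th2}.

The system and the data are invariant under translations in $x_2,x_3$ and under the map $[F,G,E](x_1)\mapsto[F,-G,-E](x_1+\pi/k)$. By uniqueness, $g$ and $E$ contain only the modes $\xi=\pm k,\pm3k,\dots$. Since they are real, it suffices to consider $\xi>0$.

\begin{lemma}\label{grow}
If the solution exists on $[0,T]$ and satisfies $\norm{[r,g]}_4\le\ep^3$ there, then
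\[
\cE(0)^{1/2}\lessapprox e^{-\lambda T}\cE(T)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $V=[g,\ep E]$, so that $\norm V^2=\cE$, and put
\[
\norm h_{(\lambda)}^2=\int_0^Te^{-2\lambda t}\norm h^2\,dt,\qquad B=\norm{V(0)}+e^{-\lambda T}\norm{V(T)},\qquad \Sigma=\fN_2-\cL_2g.
\]

{\it Step 1: the collisions.} Write $\cL_2=\nu-K$, with $K$ bounded on $L^2_v$. On the set $\{|v|\ge\log(1/\ep)\}$, the $L^2_v$ norm of $v_1\sqrt\mu-\psi$ is less than $\ep$, by \eqref{Ht}. Test the equation for $g$ with $e^{-2\lambda t}\nu g$ restricted to this set. On the complement, use $\nu\lesssim\log(1/\ep)$. This gives
\[
\norm{\nu g}_{(\lambda)}\lesssim\log(1/\ep)\norm V_{(\lambda)}+\norm{g_0}_\nu+\norm{\fN_2}_{(\lambda)}.
\]
We have $\norm{g_0}_\nu\lesssim B$. The last term is absorbed by \eqref{N2} with $s=0$, in which $\delta=o(1)$. Therefore
\begin{equation}\label{Sig}
\norm\Sigma_{(\lambda)}\lessapprox\norm V_{(\lambda)}+B.
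\end{equation}

{\it Step 2: the estimate on the line $\re z=\lambda$.} In each mode, \eqref{rg} and \eqref{mom} read $\partial_tV=AV+[\Sigma-E\psi,0]$. Let $\tilde h(z)=\int_0^Te^{-zt}h\,dt$, and let $E_s=E{\bf 1}_{t>s}$. Then
\[
E(t)\psi(t)=E(t)\psi(0)+\int_0^TE_s(t)\,\partial_t\psi(s)\,ds.
\]
Hence
\begin{equation}\label{VU}
\tilde V=U-\tilde E\,(z-A)^{-1}[\psi(0),0],
\end{equation}
where
\begin{equation}\label{U}
U=(z-A)^{-1}\left(V(0)-e^{-zT}V(T)+[\tilde\Sigma,0]\right)-\int_0^T\tilde E_s\,(z-A)^{-1}[\partial_t\psi(s),0]\,ds.
\end{equation}
Denote the second component of $U$ by $\ep e_U$. By \eqref{res} and \eqref{Zb}, the second component of \eqref{VU} is equivalent to
\begin{equation}\label{ZE}
Z\tilde E=Z_\mu e_U.
\end{equation}
On $\re z=\lambda$, Lemma \ref{disp} gives $|\tilde E|\lesssim|e_U|$. Then \eqref{VU} and Lemma \ref{resp} give $\|\tilde V\|\lessapprox\norm U$.

We estimate \eqref{U} by Plancherel's theorem in $\im z$, the unitarity of $e^{tA}$, and Lemma \ref{resp}. Summing over the modes, we get
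\[
\norm V_{(\lambda)}\lessapprox\lambda^{-1/2}B+\lambda^{-1}\norm\Sigma_{(\lambda)}+T\norm V_{(\lambda)}.
\]
Both $\lambda^{-1}$ and $T$ are bounded by a positive power of $\ep$. So \eqref{Sig} yields
\begin{equation}\label{Vl}
\norm V_{(\lambda)}\lessapprox\lambda^{-1/2}B,\qquad\norm\Sigma_{(\lambda)}\lessapprox B.
\end{equation}

{\it Step 3: evaluation at the zero.} Take $\xi=k$ and $z=z_0$. Since $Z_\mu(z_0)\ne0$, \eqref{ZE} gives $e_U(z_0)=0$. Let $e_0$ be the Fourier coefficient of $E_0$ at $k$. By \eqref{res}, the term $V(0)$ contributes to $\ep e_U(z_0)$ the amount
\[
\frac{\ep e_0\left(1-\cC[sM](iz_0/k)\right)}{Z_\mu(z_0)}.
\]
Since $|iz_0/k|\to\infty$, Lemmas \ref{cauchy} and \ref{disp} show that its modulus is at least $c\lambda^{-1}\norm{V(0)}$.

This amount must be cancelled by the other terms of \eqref{U}. As $\re z_0-\lambda\ge\lambda/2$, we have $\|\tilde h(z_0)\|\lesssim\lambda^{-1/2}\norm h_{(\lambda)}$ for any $h$. Therefore
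\[
\lambda^{-1}\norm{V(0)}\lessapprox\lambda^{-1}e^{-\lambda T}\norm{V(T)}+\lambda^{-3/2}\norm\Sigma_{(\lambda)}+T\lambda^{-1/2}\norm V_{(\lambda)}.
\]
By \eqref{Vl},
\[
\norm{V(0)}\lessapprox e^{-\lambda T}\norm{V(T)}+(\lambda^{-1/2}+T)B.
\]
The part of $B$ that contains $V(0)$ is absorbed by the left side, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
By Lemma \ref{neutral}, $\norm{\bar f}_{5,\nu}=o(1)$. As long as $\cE\le\ep^{24}$, Lemma \ref{high} and a continuity argument give $\norm{[r,g]}_4\lesssim\ep^4$, so the solution continues.

Suppose that $\cE<\ep^{24}$ on all of $[0,T]$. Since $\lambda T=\ep^{-\kappa/2+o(1)}$, Lemma \ref{grow} gives, for small $\ep$,
\[
\cE(T)^{1/2}\ge\ep\exp\left(\lambda T-\ep^{-\kappa/3}\right)>1.
\]
This is a contradiction. Hence there is a first time $t_*\le T$ with $\cE(t_*)^{1/2}=\ep^{12}$, and the solution exists on $[0,t_*]$.

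All the modes of $g$ and $E$ have $|\xi|\ge k$. So $\norm g\ge\norm\rho\ge\ep^2k\norm E$, and $\cE^{1/2}\lesssim L\norm g$. It follows that
\[
\norm{\partial_{x_1}^{13}g(t_*)}\ge k^{13}\norm{g(t_*)}\gtrsim\ep^{-1}L^{-14}.
\]
This proves \eqref{escape}.\hfill$\Box$

\appendix
\section{Analytic tools}

\subsection{Velocity averages}
\begin{lemma}\label{avg}
For $l=1,2$ and $\zeta=(\tau,\xi)\in\mathbb R^4$,
\[
\Big|\int R(\zeta,v)^l\varphi(v)\,dv\Big|\lesssim\la\zeta^{-l}\sum_{|\beta|\le3}\norm{\la v^2\partial^\beta\varphi}_{L^1}.
\]
If $\varphi$ is real and $l=1$, the same bound holds for $\int|R|^2\varphi\,dv$. Moreover, for $h\in L^2_v$,
\begin{equation}\label{kato}
|\xi|\int_{\mathbb R}\Big|\int e^{-itv\cdot\xi}h\sqrt\mu\,dv\Big|^2dt\lesssim|h|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Normalize the sum to be $1$. Then $\check\varphi(y)=\int e^{-iy\cdot v}\varphi\,dv$ and its derivatives of order at most two are $O(\la y^{-3})$. The integral to be estimated equals
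\[
\int_0^\infty e^{-(1+i\tau)s}u(s)\,ds,\qquad u(s)=s^{l-1}\check\varphi(s\xi).
\]
It is $O(|\xi|^{-l})$, by taking absolute values. Since $|u^{(l-1)}(0)|+\int_0^\infty|u^{(l)}|\,ds\lesssim1$, integrating by parts $l$ times shows that it is also $O(\la\tau^{-l})$. The second assertion follows from $|R|^2=\re R$. For \eqref{kato}, use Plancherel's theorem in the variable $v\cdot\xi/|\xi|$ and the Cauchy-Schwarz inequality in the other two variables.
\end{proof}

\subsection{Cauchy integrals}
\begin{lemma}\label{cauchy}
Let $\cC[\varphi](p)=\int_{\mathbb R}\varphi(s)(s-p)^{-1}ds$ for $\im p>0$. Then $|\cC[\varphi]|\lesssim\norm\varphi_{H^1}$. If $\varphi$ is a real Schwartz function, then $\cC[\varphi]$ is smooth on $\im p\ge0$, and its value at a real point $c$ is $\mathrm{p.v.}\int\varphi(s)(s-c)^{-1}ds+i\pi\varphi(c)$. It is $O(\la p^{-1})$, and it is $O(\la p^{-2})$ if $\int\varphi=0$. Finally, as $|p|\to\infty$ in $\im p\ge0$,
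\begin{equation}\label{asym}
\cC[s^2M](p)=-p^{-1}+O(|p|^{-3}),\qquad \cC[s^2M]'(p)=p^{-2}+O(|p|^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
The first bound and the smoothness follow from $\cC[\varphi](p)=i\int_0^\infty e^{ipy}\check\varphi(y)\,dy$. The boundary value is Plemelj's formula. For the rest, iterate $p\,\cC[\varphi]=-\int\varphi+\cC[s\varphi]$ and use $\cC[\varphi]'=\cC[\varphi']$.
\end{proof}

\subsection{Boltzmann collision operators}
\begin{lemma}
For $i=1,2$, the operator $\cL_i$ is symmetric, $\cL_i-\nu$ is bounded on $L^2_v$, and there is $\sigma_0>0$ such that
\begin{equation}\label{coer}
\la{\cL_ih,h}\ge\sigma_0|\nu^{1/2}\{{\bf I-P_i}\}h|_2^2.
\end{equation}
For $0\le s\le1$,
\begin{equation}\label{Gam}
|\nu^{-s}\Gamma(h_1,h_2)|_2\lesssim|\nu^{1-s}h_1|_2|h_2|_2+|h_1|_2|\nu^{1-s}h_2|_2.
\end{equation}
For $0<\theta<\theta_1$,
\begin{equation}\label{gain}
Q^\pm(\mu^\theta,\mu^\theta)\lesssim\nu\mu^\theta,\qquad
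Q^+(\mu^\theta,\mu^{\theta_1})+Q^\pm(\mu^{\theta_1},\mu^\theta)\lesssim\mu^\theta.
\end{equation}
\end{lemma}

\begin{proof}
The statements on $\cL_i$ are classical; see \cite{Grad,G03,G06}. For \eqref{Gam}, see \cite[Lemma 2.7]{UY}. Both \eqref{coer} and \eqref{Gam} are recalled in this form in the appendix of \cite{W}.

In \eqref{gain}, the loss terms are bounded directly, and the first gain term by $\mu(v')\mu(u')=\mu(v)\mu(u)$. Since $|(u-v)\cdot\omega|=|u'-u|$, the same identity gives
\[
Q^+(\mu^\theta,\mu^{\theta_1})=\mu^\theta(v)\iint|u'-u|\,\mu^\theta(u)\mu^{\theta_1-\theta}(u')\,d\omega\,du\lesssim\mu^\theta(v).
\]
For hard spheres in three dimensions, $Q^+$ is symmetric in its two arguments, which gives the remaining bound.
\end{proof}

We also use two known facts about the Boltzmann equation on $\mathbb T^3$.

\begin{lemma}\label{cited}
{\rm(a)} Let $n\ge8$. If $\bar F_0$ is admissible and $\|\bar f_0\|_{H^n_{x,v}}$ is small, then \eqref{B} has a unique global solution, and $\|\bar f(t)\|_{H^n_{x,v}}\lesssim\|\bar f_0\|_{H^n_{x,v}}$.

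{\rm(b)} There is a quadratic functional $\mathcal G_1$, with $|\mathcal G_1(h)|\lesssim\norm h_{H^1_xL^2_v}^2$, such that every smooth solution of $\partial_th+v\cdot\nabla_xh+\cL_1h=S$ satisfies
\[
\frac d{dt}\mathcal G_1(h)+c\norm{\nabla_x{\bf P_1}h}^2\lesssim\norm{\{{\bf I-P_1}\}h}_{H^1_xL^2_v}^2+\|\nu^{-1/2}S\|^2.
\]
\end{lemma}

\begin{proof}
For (a), see \cite{MN}. Part (b) is the macroscopic estimate of \cite{G06}, in the form obtained in the proof of \cite[Lemma 2.1]{W}. That proof uses only the moment equations and integration by parts in $x$, so it is the same on the torus.
\end{proof}

\end{document}
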